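\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\renewcommand{\S}{\mathbb S}
\newcommand{\q}{\mathbf q}
\newcommand{\f}{\mathbf f}
\newcommand{\W}{\mathbf W}
\newcommand{\vp}{\varphi}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diag}{diag}

\title[Equilibrium configurations on $\S^1$ and stability]{Equilibrium configurations of arbitrary masses on $\S^1$ and stability of the associated relative equilibria}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider all equilibrium configurations of the curved $n$-body problem in $\S^3$ that lie on a great circle $\S^1$, for any $n$ and any positive masses. They are exactly the configurations whose bodies alternate with their antipodes. We prove that each of them is a nondegenerate local maximum of the potential along the circle and a nondegenerate local minimum across it, modulo isometries. This was known for three bodies and near the regular polygons. It follows that the associated relative equilibria are always Lyapunov stable on $\S^1$, and that on $\S^2$ and $\S^3$ they are Lyapunov stable above a critical angular velocity and linearly unstable below it. At the critical velocity we give a necessary and sufficient condition for stability. The regular polygons satisfy it, and some isosceles triangles do not.
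\end{abstract}

\maketitle

\section{Introduction}

In the curved $n$-body problem, point masses move on a space of constant curvature and attract each other through the cotangent potential; see \cite{Dia14,DSZ18} for background. On the sphere, unlike in Euclidean space, the attractions can balance. If they balance for a configuration on a great circle, then the configuration can be spun along that circle at any angular velocity $\alpha$, which gives a family of relative equilibria.

The stability of these motions has been determined in two situations. Diacu, S\'anchez-Cerritos and Zhu \cite{DSCZ18} treated three bodies with arbitrary admissible masses. Yu and Zhu \cite{YZ19} treated the regular polygons with an odd number of vertices and, by continuity, the equilibria sufficiently close to them. In both situations the motion is stable on $\S^1$, while on $\S^2$ it is stable for large $|\alpha|$ and unstable for small $|\alpha|$. The proofs depend on the signature of the Hessian of the potential, found by direct calculation in \cite{DSCZ18} and by diagonalizing circulant matrices in \cite{YZ19}. Yu and Zhu left open whether the signature is the same at all equilibria on $\S^1$ when $n\ge5$. Their theorem also omits the critical value of $\alpha$. Related stability results for equal masses on a circle of latitude are due to Mart\'inez--Sim\'o \cite{MS13}, Stoica \cite{Sto18} and Hern\'andez-Gardu\~no--P\'erez-Chavela--Zhu \cite{HPZ22}.

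The aim of this paper is to remove all restrictions on the configuration and on the masses. We show that the signature is the same at every equilibrium on $\S^1$, and we deduce the stability of the relative equilibria on $\S^1$, $\S^2$ and $\S^3$, including a criterion at the critical value of $\alpha$.

Without symmetry the eigenvalues cannot be computed, so we take a different route. Central projection, which has been used in spherical dynamics since Appell \cite{App91}, turns the bodies into signed Coulomb charges in equilibrium on a line. We study their field in a meridian half-plane. A null vector of the Hessian gives a solution of a Schr\"odinger equation in this half-plane, and a Hardy-type inequality forces that solution to vanish.

Two ideas in the proof are borrowed. We apply the maximum principle to a primitive of the square of the field, as Smirnov did for the Ising model \cite{Smi10}. The Schr\"odinger equation comes from the classical Moutard transformation, applied twice; see \cite{TT08}. We also need to know which configurations on $\S^1$ are equilibria. After projection this depends on the Pfaffian conjecture of Albouy and Moeckel \cite{AM00}, recently proved by Johnson \cite{Joh26}. Our method gives an independent proof of the part that we use.

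\section{The curved $n$-body problem in $\S^3$ and main results}

\subsection{The curved $n$-body problem in $\S^3$ and equilibrium configurations}

Let $\S^3$ be the unit sphere of $\R^4=\{(x,y,z,w)\}$, let $\S^2=\S^3\cap\{w=0\}$, and let $\S^1=\S^2\cap\{z=0\}$. We consider $n\ge2$ bodies with masses $m_i>0$ and positions $\q_i\in\S^3$. We always assume that $\q_i\neq\pm\q_j$ for $i\ne j$. The energy is
\[
H=\frac12\sum_i m_i|\dot\q_i|^2-U(\q),\qquad U=\sum_{i<j}m_im_j\cot d_{ij},\qquad \cos d_{ij}=\q_i\cdot\q_j .
\]
The problems on $\S^1$ and $\S^2$ are invariant subsystems.

\begin{definition}
An \emph{equilibrium configuration} is a critical point of $U$, that is, a solution of
\begin{equation}\label{equ:eq}
\sum_{j\ne i}\frac{m_im_j(\q_j-\cos d_{ij}\,\q_i)}{\sin^3d_{ij}}=0,\qquad i=1,\dots,n.
\end{equation}
\end{definition}

Near $\S^1$ we use the longitude $\vp_i$ and the coordinates $z_i,w_i$ of each body. For a configuration on $\S^1$, system \eqref{equ:eq} becomes
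\begin{equation}\label{equ:eqS1}
\sum_{j\ne i}\frac{m_j\sin(\vp_j-\vp_i)}{|\sin(\vp_j-\vp_i)|^3}=0,\qquad i=1,\dots,n.
\end{equation}
At such an equilibrium, the second-order part of $U$ in the displacement $(\eta,z,w)$ is $\frac12[\Phi(\eta)+\Theta(z)+\Theta(w)]$, where $\eta$ is the change of the longitudes and (cf. \cite{DSCZ18})
\begin{equation}\label{equ:hess}
\begin{split}
\Phi(\eta)&=2\sum_{i<j}\frac{m_im_j\cos d_{ij}}{\sin^3d_{ij}}(\eta_i-\eta_j)^2,\\
\Theta(z)&=\sum_{i<j}\frac{m_im_j}{\sin^3d_{ij}}\big(2z_iz_j-\cos d_{ij}\,(z_i^2+z_j^2)\big).
\end{split}
\end{equation}
We identify quadratic forms with their symmetric matrices. By \eqref{equ:eq}, the vectors $\cos\vp=(\cos\vp_i)_i$ and $\sin\vp=(\sin\vp_i)_i$ belong to $\ker\Theta$.

Let $SO(2)$ act by rotations of the $xy$-plane. Rotating an equilibrium configuration $\q$ on $\S^1$ with constant angular velocity $\alpha\in\R$ gives a solution $\q^\alpha(t)$, the \emph{associated relative equilibrium}. It is a rest point in the quotient of the phase space by $SO(2)$.

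\begin{definition}
The solution $\q^\alpha$ is \emph{stable on $\S^d$} if this rest point is Lyapunov stable in the quotient by $SO(2)$ of the phase space of the problem on $\S^d$. Otherwise it is \emph{unstable on $\S^d$}.
\end{definition}

The angular momentum $J=\sum m_i(x_i\dot y_i-y_i\dot x_i)$ may be perturbed in this definition, so it implies stability in the reduced space at fixed $J$, the notion used in \cite{YZ19}. All instabilities below already occur at fixed $J$.

\subsection{Main results}

We answer three questions.
\begin{enumerate}
\item Which configurations on $\S^1$ are equilibria for some masses?
\item What is the signature of the Hessian of $U$ at these equilibria?
\item For which $\alpha$ is $\q^\alpha$ stable?
\end{enumerate}

We call a configuration on $\S^1$ \emph{alternating} if the bodies $\q_i$ and the antipodes $-\q_i$ occur alternately along the circle. This forces $n$ to be odd.

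\begin{theorem}\label{thm:config}
A configuration on $\S^1$ is an equilibrium configuration for some positive masses if and only if it is alternating. The masses are then unique up to a common factor.
\end{theorem}

The regular polygons were settled in \cite{YZ19}, and $n=4$ was excluded in \cite{BDZ17}. Theorem \ref{thm:config} can also be deduced from Johnson's theorem \cite{Joh26} and the projection \eqref{equ:chart} below. Our main result is the next one.

\begin{theorem}\label{thm:main}
At every equilibrium configuration on $\S^1$, for any $n$ and any positive masses:
\begin{enumerate}
\item $\Theta$ is positive semidefinite, with kernel spanned by $\cos\vp$ and $\sin\vp$;
\item $\Phi$ is negative semidefinite, with kernel spanned by $(1,\dots,1)$.
\end{enumerate}
\end{theorem}

Thus the kernel of the full Hessian has dimension five, which is the dimension of the $O(4)$-orbit of the configuration. The implicit function theorem gives the following.

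\begin{corollary}
Up to isometries, an equilibrium configuration on $\S^1$ is isolated among all equilibrium configurations in $\S^3$ with the same masses. It persists on $\S^1$ under all small changes of the masses.
\end{corollary}

Put $M=\diag\{m_1,\dots,m_n\}$, and let $\Lambda$ be the largest eigenvalue of $M^{-1}\Theta$. The off-diagonal entries of $\Theta$ are positive. By the Perron--Frobenius theorem, $\Lambda$ is simple and has a positive eigenvector. In particular $\Lambda>0$, because $0$ is a multiple eigenvalue.

\begin{theorem}\label{thm:stab}
Let $\q$ be any equilibrium configuration on $\S^1$.
\begin{enumerate}
\item For every $\alpha$, $\q^\alpha$ is stable on $\S^1$.
\item If $\alpha^2>\Lambda$, then $\q^\alpha$ is stable on $\S^2$ and on $\S^3$.
\item If $\alpha^2<\Lambda$, then $\q^\alpha$ is linearly unstable, and unstable, on $\S^2$ and on $\S^3$.
\end{enumerate}
\end{theorem}

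For the remaining value of $\alpha$ we use the amended potential
\[
V=\frac{\mu^2}{2I}-U,\qquad I=\sum_i m_i(x_i^2+y_i^2),\qquad \mu=\alpha\sum_i m_i,
\]
regarded as a function on the shape space $(\S^d)^n/SO(2)$ near $\q$.

\begin{theorem}\label{thm:crit}
Let $\q$ be any equilibrium configuration on $\S^1$, let $\alpha^2=\Lambda$, and let $d\in\{2,3\}$. Then $\q^\alpha$ is stable on $\S^d$ if and only if $V$ has a strict local minimum at $\q$ on the shape space of $\S^2$. This condition holds for every regular polygon with $n$ odd. It fails for some isosceles three-body equilibria.
\end{theorem}

\section{Proof of the main results}

The proofs use one result from \cite{YZ19}, its proposition on the Hessian at the regular polygon:
\begin{quote}
(YZ) For odd $n\ge3$ and unit masses at the vertices of a regular $n$-gon on $\S^1$, the matrix $\Theta$ has two zero eigenvalues and $n-2$ positive eigenvalues.
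\end{quote}
We also use the strong maximum principle for elliptic equations with locally bounded coefficients \cite[Chapter 3]{GT01}.

\subsection{Charges on a line}\label{sec:line}

Label the bodies of a configuration on $\S^1$ so that $\q_j=\epsilon_j(\cos\psi_j,\sin\psi_j,0,0)$, where $\epsilon_j=\pm1$, $\epsilon_1=1$, and
\begin{equation}\label{equ:order}
\psi_1<\psi_2<\dots<\psi_n<\psi_1+\pi .
\end{equation}
The configuration is alternating exactly when $n$ is odd and $\epsilon_j=(-1)^{j-1}$. With $\nu_j=\epsilon_jm_j$, system \eqref{equ:eqS1} reads
\begin{equation}\label{equ:skew}
\sum_{j\ne i}\frac{\sgn(j-i)}{\sin^2(\psi_j-\psi_i)}\,\nu_j=0,\qquad i=1,\dots,n.
\end{equation}
Let $\nu$ be a nonzero real solution. Choose the origin of longitudes so that all $\psi_j$ lie in $(-\frac\pi2,\frac\pi2)$, and put
\begin{equation}\label{equ:chart}
s_j=\tan\psi_j,\qquad c_j=\frac{\nu_j}{\cos^2\psi_j}.
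\end{equation}
The admissible origins form an open interval. On it $\sum c_j$ is an analytic function of the origin, and it is not identically zero because its meromorphic continuation has a pole. So we may assume that $\sum c_j\ne0$.

Since $\sin(\psi_j-\psi_i)=(s_j-s_i)\cos\psi_i\cos\psi_j$, system \eqref{equ:skew} becomes
\begin{equation}\label{equ:line}
\sum_{i\ne j}\frac{c_i(s_i-s_j)}{|s_i-s_j|^3}=0,\qquad j=1,\dots,n.
\end{equation}
These are the equations of equilibrium for Coulomb charges $c_j$ at the points $s_j$. Define
\[
Q(\xi)=-\sum_{i<j}\frac{c_ic_j(\xi_i-\xi_j)^2}{|s_i-s_j|^3}.
\]
Its kernel contains $(1,\dots,1)$ and, by \eqref{equ:line}, $(s_1,\dots,s_n)$. For an equilibrium configuration,
\begin{equation}\label{equ:congr}
\Theta(z)=Q(\xi)\qquad\text{if } z_j=\xi_j\cos\vp_j .
\end{equation}
Indeed, as forms in $\xi$, both sides have off-diagonal entries $c_ic_j/|s_i-s_j|^3$ and have $(1,\dots,1)$ in their kernel.

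For the rest of this subsection we assume that $n\ge2$, that \eqref{equ:line} holds, that all $c_j\ne0$, and that $\sum c_j\neq0$. Let $D=\{(s,\rho):\rho>0\}$ and $r_j=\sqrt{(s-s_j)^2+\rho^2}$. The operators $\nabla$, $\dv$, $\Delta$ are those of the $(s,\rho)$-plane. For $\xi\in\R^n$ set
\[
u_\xi=\sum_j\frac{c_j\xi_j}{r_j^3},\qquad\text{and}\qquad A=\sum_j\frac{c_j}{r_j^3},\quad B=\sum_j\frac{c_js_j}{r_j^3},\quad E=sA-B .
\]
The vector $(E,\rho A)$ is the electric field of the charges in a meridian plane. Differentiating term by term, we find
\begin{equation}\label{equ:field}
\dv(\rho^3\nabla u_\xi)=0,\qquad E_\rho=\rho A_s,\qquad E_s=-2A-\rho A_\rho .
\end{equation}
By the first equation, any two functions $u=u_\xi$, $v=u_{\xi'}$ determine a function $W=W(u,v)$ on $D$, up to a constant, through
\begin{equation}\label{equ:W}
W_s=\rho^3(uv_\rho-vu_\rho),\qquad W_\rho=-\rho^3(uv_s-vu_s).
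\end{equation}

A point of the axis $\rho=0$ other than the points $(s_j,0)$ is called \emph{ordinary}. Near it, each $u_\xi$ is analytic and even in $\rho$.

The point at infinity behaves as an ordinary point. To see this, let $\iota(s,\rho)=(s,\rho)/(s^2+\rho^2)$ and
\[
u_\xi^*=(s^2+\rho^2)^{-3/2}\,u_\xi\circ\iota=\sum_jc_j\xi_j\big((1-s_js)^2+s_j^2\rho^2\big)^{-3/2}.
\]
This function is analytic and even in $\rho$ near the origin, and $A^*(0,0)=\sum c_j\ne0$. We have $\rho^{3/2}u^*=(\rho^{3/2}u)\circ\iota$, and $\iota$ is conformal and reverses orientation. Hence $W(u^*,v^*)=-W(u,v)\circ\iota$. Local statements at infinity always refer to these transformed functions.

\begin{lemma}\label{lem:W}
Let $\xi,\xi'\in\ker Q$. For one choice of the constant, $W=W(u_\xi,u_{\xi'})$ extends continuously to $\overline D\cup\{\infty\}$ and vanishes on the boundary. Near an ordinary point, $W/\rho^4$ is analytic and even in $\rho$. Near $(s_j,0)$ we have $W=O(\rho^4r_j^{-3})$.
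\end{lemma}

\begin{proof}
Near an ordinary point, \eqref{equ:W} shows that $W$ is constant on the axis and differs from this constant by $\rho^4$ times an even analytic function. Near $(s_j,0)$ write
\begin{equation}\label{equ:tilde}
u_\xi=\xi_jA+\tilde u,\qquad \tilde u=\sum_{i\ne j}\frac{c_i(\xi_i-\xi_j)}{r_i^3}.
\end{equation}
The function $\tilde u$ is analytic at $(s_j,0)$, and $c_j\tilde u(s_j,0)=(Q\xi)_j=0$. The same holds for $\xi'$. The terms involving $A$ twice cancel in \eqref{equ:W}, so $|\nabla W|=O(\rho^3r_j^{-3})$, which is bounded. Thus $W$ is continuous at $(s_j,0)$ and has the same value on the whole axis. We take this value to be $0$. The last estimate follows by integrating in $\rho$, since $\rho/r_j$ increases with $\rho$.
\end{proof}

We always use this normalization. Define
\[
\Psi=W(A,B),\qquad N=\tfrac12\rho^2(E^2+\rho^2A^2),\qquad P=\Psi+N .
\]
Substituting $B=sA-E$ in \eqref{equ:W} and using \eqref{equ:field}, we obtain
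\[
\Psi_s=\rho^3(EA_\rho-\rho AA_s),\qquad \Psi_\rho=-\rho^3(3A^2+\rho AA_\rho+EA_s).
\]
Adding the derivatives of $N$ gives
\[
P_s=-2\rho^2EA,\qquad P_\rho=\rho(E^2-\rho^2A^2).
\]
So $P$ is a stream function for the axial component of the Maxwell stress. These formulas and \eqref{equ:field} yield
\begin{equation}\label{equ:P}
|\nabla P|=\frac{2N}{\rho},\qquad \Delta P=\frac{2N}{\rho^2}.
\end{equation}

\begin{lemma}\label{lem:pos}
The functions $P$ and $\Psi$ are positive in $D$. At every finite ordinary point, $E\ne0$. At every ordinary point, and at infinity, $\Psi/\rho^4>0$.
\end{lemma}

\begin{proof}
\emph{Step 1.} By \eqref{equ:P}, $\Delta P=|\nabla P|/\rho$. This is a linear equation $\Delta P=\mathbf a\cdot\nabla P$ with $|\mathbf a|\le1/\rho$. The function $P\ge\Psi$ is not constant, and its lower limit at every boundary point is nonnegative by Lemma \ref{lem:W}. The strong maximum principle gives $P>0$.

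\emph{Step 2.} Let $R=A^2+B^2$, which vanishes in $D$ exactly where $N$ does. Where $R>0$, let $\tau$ be a local argument of $A+\sqrt{-1}B$. Then $\Psi_s=\rho^3R\tau_\rho$ and $\Psi_\rho=-\rho^3R\tau_s$, so
\begin{equation}\label{equ:Psi}
\dv\big(\rho^{-3}R^{-1}\nabla\Psi\big)=0 .
\end{equation}
Where $R=0$ we have $\Psi=P>0$. Suppose that $\Psi\le0$ somewhere in $D$. Then $\Psi$ attains its minimum at an interior point with $R>0$. By \eqref{equ:Psi} it is locally constant there, hence constant by analyticity. Then $A$ and $B$ are proportional, and comparing their singularities gives $s_1=\dots=s_n$. This is false, so $\Psi>0$.

\emph{Step 3.} Near a finite ordinary point, $h=P/\rho^2$ is analytic and even in $\rho$, and $h=E^2/2$ on the axis. By \eqref{equ:P},
\[
\Delta h+\frac4\rho h_\rho=-\frac{2\Psi}{\rho^4}\le0 .
\]
So $h$ is superharmonic as an axially symmetric function on $\R^6$. It is positive off the axis, hence also on the axis. Thus $E\ne0$, and so $R>0$, at the point considered.

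\emph{Step 4.} Near an ordinary point, \eqref{equ:Psi} shows that $\Omega=\Psi/\rho^4$ satisfies
\[
\Delta\Omega+\frac5\rho\Omega_\rho-\nabla\log R\cdot\nabla\Omega-\frac{4(\log R)_\rho}{\rho}\,\Omega=0 .
\]
Since $R$ is positive and even in $\rho$, this is an elliptic equation with smooth coefficients for an axially symmetric function on $\R^7$. The solution is nonnegative and not identically zero, so it is positive. The same argument applies to $\Psi\circ\iota$, because $A^*(0,0)\ne0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:config}}

\begin{proof}
Let $\nu\ne0$ be a real solution of \eqref{equ:skew}. At least two of its entries are nonzero. Apply Lemma \ref{lem:pos} to the nonzero charges. If $\nu_k=0$, the $k$-th equation of \eqref{equ:line} says that $E$ vanishes at the ordinary point $(s_k,0)$, which is impossible. So no entry of a nonzero solution vanishes, and the solution space has dimension at most one.

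On the axis,
\[
E=\sum_j c_j\frac{\sgn(s-s_j)}{(s-s_j)^2}.
\]
This function has no zero between consecutive charges, so $c_jc_{j+1}<0$. It has no zero on the two unbounded intervals either, so $c_1$ and $c_n$ both have the sign of $\sum c_j$. Hence the signs of $\nu$ alternate and $n$ is odd. This proves necessity and uniqueness.

Conversely, if $n$ is odd, the skew-symmetric system \eqref{equ:skew} has a nonzero solution. We normalize it by $\nu_1=1$. Its signs alternate, so $m_j=(-1)^{j-1}\nu_j$ are positive masses for the alternating configuration.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

We keep the assumptions of Section \ref{sec:line}, and put
\[
\mathcal V=\frac{3}{4\rho^2}-2\Delta\log\Psi,\qquad \vartheta=\frac{P-N}{P+N}\in(0,1].
\]
The following inequality is the heart of the proof.

\begin{lemma}\label{lem:hardy}
For every $\omega\in C_c^\infty(D)$,
\[
\int_D\big(|\nabla\omega|^2+\mathcal V\omega^2\big)\,ds\,d\rho\ \ge\ \frac34\int_D\frac{\vartheta^3\omega^2}{\rho^2}\,ds\,d\rho .
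\]
\end{lemma}

\begin{proof}
Let $\chi=N/P\in[0,1)$ and $\ell=\log P$. Consider the smooth vector field
\[
\mathbf b=-\beta\nabla\chi+\gamma\nabla\ell,\qquad \beta=\frac{2}{1-\chi^2},\qquad \gamma=\frac{\chi}{(1+\chi)^2}.
\]
We claim that
\begin{equation}\label{equ:riccati}
\mathcal V+\dv\mathbf b-|\mathbf b|^2=\frac{\vartheta^3(4-\vartheta)}{4\rho^2}.
\end{equation}
The lemma follows from this, because
\[
0\le\int_D|\nabla\omega+\omega\mathbf b|^2=\int_D\big(|\nabla\omega|^2+(|\mathbf b|^2-\dv\mathbf b)\,\omega^2\big).
\]

By continuity it is enough to prove \eqref{equ:riccati} on the dense open set where $N>0$. Equations \eqref{equ:P} give
\[
|\nabla\ell|^2=\frac{4\chi^2}{\rho^2},\qquad \Delta\ell=\frac{2\chi-4\chi^2}{\rho^2}.
\]
Away from its critical points, any smooth function on the plane satisfies
\[
\Delta\log|\nabla P|=\dv\Big(\frac{\Delta P}{|\nabla P|^2}\nabla P\Big).
\]
This identity is the real part of $\partial\bar\partial\log\partial P=\partial(\bar\partial\partial P/\partial P)$. By \eqref{equ:P}, its left side is $\Delta\log N+\rho^{-2}$, and its right side is
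\[
\dv\frac{\nabla P}{2N}=\frac1{\rho^2}-\frac{\nabla P\cdot\nabla N}{2N^2}.
\]
Write $X=|\nabla\chi|^2$ and $Y=\nabla\chi\cdot\nabla\ell$. Since $\log N=\log\chi+\ell$, we get
\[
\Delta\chi=\frac X\chi-\frac{Y}{2\chi}-\frac{4\chi^2(1-\chi)}{\rho^2}.
\]
As $\log\Psi=\ell+\log(1-\chi)$, the three terms of \eqref{equ:riccati} are
\begin{align*}
\mathcal V&=\frac{2X}{\chi(1-\chi)^2}-\frac{Y}{\chi(1-\chi)}+\frac{\frac34-4\chi}{\rho^2},\\
\dv\mathbf b&=-\Big(\beta'+\frac\beta\chi\Big)X+\Big(\frac{\beta}{2\chi}+\gamma'\Big)Y+\frac{4\beta\chi^2(1-\chi)+\gamma(2\chi-4\chi^2)}{\rho^2},\\
|\mathbf b|^2&=\beta^2X-2\beta\gamma Y+\frac{4\gamma^2\chi^2}{\rho^2}.
\end{align*}
The terms in $X$ and $Y$ cancel, since
\[
\beta'+\frac\beta\chi+\beta^2=\frac{2}{\chi(1-\chi)^2},\qquad
\gamma'+2\beta\gamma=\frac1{1-\chi^2}=\frac1{\chi(1-\chi)}-\frac\beta{2\chi}.
\]
Put $\theta=\chi/(1+\chi)=(1-\vartheta)/2$. The coefficient of $\rho^{-2}$ is
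\[
\frac34-4\chi+\frac{8\chi^2}{1+\chi}+\frac{2\chi^2(1-2\chi)}{(1+\chi)^2}-\frac{4\chi^4}{(1+\chi)^4}
=\frac34-4\theta+6\theta^2-4\theta^4=\vartheta^3-\frac{\vartheta^4}4 .
\]
This proves \eqref{equ:riccati}.
\end{proof}

\begin{proposition}\label{prop:ker}
If all diagonal entries of $Q$ are positive, then $\ker Q$ is spanned by $(1,\dots,1)$ and $(s_1,\dots,s_n)$.
\end{proposition}

\begin{proof}
Let $\xi\in\ker Q$ and $u=u_\xi$. Define
\[
\f=\rho^{3/2}(A,B,u),\qquad \W=\big(W(B,u),\,W(u,A),\,\Psi\big),\qquad G=\f\cdot\W,\qquad \Pi=\frac G\Psi .
\]

\emph{Step 1. We have $\Delta\Pi=\mathcal V\Pi$ in $D$.} Equations \eqref{equ:field} and \eqref{equ:W} become
\[
\Delta\f=\frac3{4\rho^2}\f,\qquad \W_s=\f\times\f_\rho,\qquad \W_\rho=-\f\times\f_s .
\]
With $\delta=\det(\f,\f_s,\f_\rho)$, it follows that
\[
G_s=\f_s\cdot\W,\qquad G_\rho=\f_\rho\cdot\W,\qquad \Delta G=\frac{3}{4\rho^2}G-2\delta,\qquad \Delta\W=2\f_s\times\f_\rho .
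\]
Cramer's rule gives
\[
\delta\W=G\,\f_s\times\f_\rho+G_s\,\f_\rho\times\f+G_\rho\,\f\times\f_s .
\]
Its third component is $\delta\Psi=\frac12G\Delta\Psi-\nabla G\cdot\nabla\Psi$. Eliminating $\delta$, we obtain
\[
\Psi\Delta G-2\nabla G\cdot\nabla\Psi+G\Delta\Psi=\frac3{4\rho^2}G\Psi ,
\]
which is the claimed equation for $G/\Psi$.

\emph{Step 2. The integral $\int_D\Pi^2\rho^{-2}\,ds\,d\rho$ is finite.} The measure $\rho^{-2}ds\,d\rho$ is invariant under $\iota$, and $\overline D\cup\{\infty\}$ is compact. So it suffices to show that $\rho^{-3/2}\Pi$ is bounded near each boundary point. At ordinary points and at infinity this follows from Lemmas \ref{lem:W} and \ref{lem:pos}.

Near $(s_j,0)$, replace $u$ and $B$ by the analytic functions $\tilde u=u-\xi_jA$ and $\tilde B=B-s_jA$ of \eqref{equ:tilde}. This changes neither $G$ nor $\Psi$. Since $W(\tilde B,\tilde u)=O(\rho^4)$, Lemma \ref{lem:W} gives
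\[
\rho^{-3/2}G=A\,W(\tilde B,\tilde u)+\tilde B\,W(\tilde u,A)+\tilde u\,\Psi=O(\rho^4r_j^{-3}).
\]
On the other hand, $c_j\tilde B=-3Q_{jj}(s-s_j)+O(r_j^2)$ and $A=c_jr_j^{-3}+O(1)$. Hence
\[
\Psi_\rho=-\rho^3(A\tilde B_s-\tilde BA_s)=\rho^3\Big[3Q_{jj}\Big(\frac1{r_j^3}+\frac{3(s-s_j)^2}{r_j^5}\Big)+O(r_j^{-2})\Big]\ge Q_{jj}\frac{\rho^3}{r_j^3}
\]
near $(s_j,0)$. Integrating in $\rho$, we get $\Psi\ge\frac14Q_{jj}\rho^4r_j^{-3}$. So $\rho^{-3/2}\Pi$ is bounded there too.

\emph{Step 3. We have $G\equiv0$.} Choose $\kappa_k\in C_c^\infty(D)$ with $0\le\kappa_k\le1$ and $|\nabla\kappa_k|\le 2/\rho$, such that $\kappa_k=1$ on the hyperbolic disc of radius $k$ about $(0,1)$. By Lemma \ref{lem:hardy} and Step 1,
\[
\frac34\int_D\frac{\vartheta^3\kappa_k^2\Pi^2}{\rho^2}\le\int_D\big(|\nabla(\kappa_k\Pi)|^2+\mathcal V\kappa_k^2\Pi^2\big)=\int_D|\nabla\kappa_k|^2\Pi^2 .
\]
The right side tends to $0$ by Step 2. Since $\vartheta>0$, we conclude that $\Pi\equiv0$.

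\emph{Step 4.} Now $\W$ is orthogonal to $\f$, $\f_s$ and $\f_\rho$. Therefore
\[
\W\times\W_s=\W\times(\f\times\f_\rho)=0,\qquad \W\times\W_\rho=-\W\times(\f\times\f_s)=0 .
\]
So $\W/\Psi$ is a constant vector $(-a,-b,1)$, and $G=0$ means that $u=aA+bB$. Comparing singularities, we find $\xi_j=a+bs_j$ for all $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part 1. The form $\Theta$. By Theorem \ref{thm:config}, $n$ is odd and $n\ge3$. Up to labels and a common factor of the masses, the equilibria are parametrized by the convex set $\mathcal C\subset\R^n$ defined by \eqref{equ:order}, with $\vp_j=\psi_j+(j-1)\pi$. The masses span the kernel of a continuous matrix of constant rank. When normalized by $m_1=1$, they depend continuously on $\psi\in\mathcal C$, and so does $\Theta$.

Let $\mathcal C_0\subset\mathcal C$ be the set where $\Theta$ is positive semidefinite of rank $n-2$. The point $\psi_j=j\pi/n$ is the regular $n$-gon with unit masses, so it belongs to $\mathcal C_0$ by (YZ). The set $\mathcal C_0$ is open, because $\ker\Theta$ always contains the independent vectors $\cos\vp$ and $\sin\vp$.

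At a limit point of $\mathcal C_0$ in $\mathcal C$, the matrix $\Theta$ is positive semidefinite. None of its rows vanishes, so its diagonal entries are positive. By \eqref{equ:congr} the same is true of $Q$. Proposition \ref{prop:ker} then shows that the rank is $n-2$. Thus $\mathcal C_0$ is also closed, and $\mathcal C_0=\mathcal C$.

Part 2. The form $\Phi$. Since $\cos d_{ij}=\cos\vp_i\cos\vp_j+\sin\vp_i\sin\vp_j$, formulas \eqref{equ:hess} give
\[
\Phi(\eta)=-2\,\Theta\big((\eta_i\cos\vp_i)_i\big)-2\,\Theta\big((\eta_i\sin\vp_i)_i\big)\le0 .
\]
If equality holds, both vectors are combinations of $\cos\vp$ and $\sin\vp$. Then there is a $2\times2$ matrix having each $(\cos\vp_i,\sin\vp_i)$ as an eigenvector, with eigenvalue $\eta_i$. There are at least three of these vectors, and no two are parallel. So the matrix is scalar and $\eta$ is constant.
\end{proof}

\subsection{Stability on $\S^1$, $\S^2$ and $\S^3$}

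The energy splits as $H=J^2/(2I)-U+T$, where $T\ge0$ is the kinetic energy of the component of the velocity orthogonal to the $SO(2)$-orbit. Suppose that $V$ has a strict local minimum at $\q$ on the shape space of $\S^d$. Let $H_0$ be the energy of $\q^\alpha$. Then the rest point $\q^\alpha$ is an isolated zero of the first integral $|H-H_0|+|J-\mu|$. Hence
\begin{equation}\label{equ:dirichlet}
\text{$V$ has a strict local minimum at $\q$}\ \Longrightarrow\ \text{$\q^\alpha$ is stable on $\S^d$.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:stab}]
We have $I=\sum m_i(1-z_i^2-w_i^2)$. So the Hessian of $V$ at $\q$, in the coordinates $(\vp,z,w)$, is
\begin{equation}\label{equ:D2V}
\diag\{-\Phi,\ \alpha^2M-\Theta,\ \alpha^2M-\Theta\}.
\end{equation}
On $\S^1$ only the first block occurs, and on $\S^2$ only the first two. By Theorem \ref{thm:main}, the first block is positive definite modulo rotations. The other two are positive definite if $\alpha^2>\Lambda$. Now (1) and (2) follow from \eqref{equ:dirichlet}.

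By the symmetry $z\mapsto-z$, the variable $z$ decouples in the linearized equations, and it satisfies
\[
M\ddot z=(\Theta-\alpha^2M)z .
\]
If $\alpha^2<\Lambda$, the linearization at the rest point has the positive eigenvalue $\sqrt{\Lambda-\alpha^2}$, with an eigenvector tangent to $J=\mu$. This proves (3).
\end{proof}

\subsection{The critical angular velocity}

\begin{proof}[Proof of Theorem \ref{thm:crit}]
On the shape space of $\S^2$, the Hessian \eqref{equ:D2V} is positive semidefinite. Its kernel is spanned by the positive eigenvector $z=\zeta$ of $M^{-1}\Theta$. Minimizing $V-V(\q)$ in the directions orthogonal to this kernel, for the kinetic metric, gives an even analytic function $g(\sigma)=O(\sigma^4)$. By the splitting lemma there are analytic coordinates $\mathbf x=(\sigma,v)$ centered at $\q$ in which
\[
V=V(\q)+g(\sigma)+\tfrac12|v|^2 .
\]
We may take $\partial_\sigma$ to be a unit vector orthogonal to the $v$-directions at the origin.

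Part 1. Stability. Suppose that $g$ has a strict local minimum at $0$. Then \eqref{equ:dirichlet} gives stability on $\S^2$. On the shape space of $\S^3$ the kernel is a plane, on which the group $O(2)$ of the $zw$-plane acts in the standard way. The minimized function on this plane is $O(2)$-invariant. On the line fixed by $w\mapsto-w$ it equals $g$, because the minimizer is unique and hence has $w=0$. So $V$ has a strict local minimum on this shape space too, and $\q^\alpha$ is stable on $\S^3$.

Part 2. Instability. If $g$ has no strict local minimum at $0$, then either $g=-\kappa\sigma^{2k}+\cdots$ with $\kappa>0$, or $g\equiv0$. We prove instability on $\S^2$ at $J=\mu$, which implies instability on $\S^3$.

After Routh reduction, the motion has the Lagrangian $T(\mathbf x,\dot{\mathbf x})+\mathcal A(\dot{\mathbf x})-V(\mathbf x)$ and the energy $T+V$. Here
\[
\mathcal A=\mu\Big(\frac{\sum m_i(1-z_i^2)\,d\vp_i}{I}-\frac{\sum m_i\,d\vp_i}{\sum m_i}\Big)=O(|\mathbf x|^2).
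\]
The equation for $\sigma$ has the form
\[
\frac d{dt}\frac{\partial T}{\partial\dot\sigma}=\frac{\partial T}{\partial\sigma}-g'(\sigma)+\mathcal B(\sigma,v)\cdot\dot v,\qquad \mathcal B(0,0)=0,
\]
where $\mathcal B$ consists of components of $d\mathcal A$. Put $Z=\partial T/\partial\dot\sigma-\mathcal B(\sigma,0)\cdot v$ and $e=|\dot{\mathbf x}|^2+|v|^2$. Then
\begin{equation}\label{equ:Z}
Z=\dot\sigma+O(|\mathbf x|\sqrt e),\qquad \dot Z=-g'(\sigma)+O(e).
\end{equation}

Suppose first that $g=-\kappa\sigma^{2k}+\cdots$. We use a Chetaev function. There are solutions starting arbitrarily close to the rest point with energy $V(\q)-\varepsilon$, where $\varepsilon>0$. Along them $|g|\ge\varepsilon$ and $e=O(|g|)$. As long as $\mathbf x$ stays in a fixed small ball, \eqref{equ:Z} gives
\[
\frac d{dt}(\sigma Z)=\dot\sigma^2-\sigma g'(\sigma)+O(|\mathbf x|e)\ge|g|\ge\varepsilon .
\]
Since $\sigma Z$ is bounded in that ball, the solution leaves it.

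Suppose next that $g\equiv0$. Start at $\mathbf x=0$ with $\dot v=0$ and $\dot\sigma=\varepsilon>0$. Then $e=O(\varepsilon^2)$ by conservation of energy. By \eqref{equ:Z} there is a constant $c>0$, independent of $\varepsilon$, such that $\dot\sigma\ge\varepsilon/2$ for $0\le t\le c/\varepsilon$, as long as $\mathbf x$ stays in a fixed small ball. So the solution either leaves that ball or reaches $\sigma\ge c/2$. In both cases $\q^\alpha$ is unstable.

Part 3. Regular polygons. Take unit masses. Then $\zeta$ is a multiple of $(1,\dots,1)$, so it is fixed by cyclic relabelling. By uniqueness, the minimizers defining $g$ are fixed as well. Thus they are the regular polygons on the circles of latitude $x^2+y^2=\lambda$, $\lambda\le1$.

With $S_j=\sin(j\pi/n)$, the mutual distances in such a polygon satisfy $\cos d=1-2\lambda S_j^2$, and $I=n\lambda$. Therefore
\[
\lambda^2\frac{dV}{d\lambda}=-\frac{\mu^2}{2n}+\frac n8\sum_{j=1}^{n-1}\frac{\sqrt\lambda}{S_j(1-\lambda S_j^2)^{3/2}} .
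\]
The right side is strictly increasing in $\lambda$. It vanishes at $\lambda=1$, because $\mu^2=n^2\Lambda$ and
\[
\Lambda=\sum_{j=1}^{n-1}\frac{1-\cos(2j\pi/n)}{|\sin(2j\pi/n)|^3}=\sum_{j=1}^{n-1}\frac1{4S_j(1-S_j^2)^{3/2}} .
\]
So $dV/d\lambda<0$ for $\lambda<1$, and the minimum at the equator is strict.

Part 4. Isosceles triangles. Put two unit masses at the longitudes $\pm(\pi-a)$ and a mass $m$ at the longitude $0$. Then $U=-2m\cot a+\cot2a$, and this is an equilibrium when $m=1/(4\cos^2a)$. By symmetry $\zeta_1=\zeta_2$, and we normalize $\zeta_1+\zeta_3=1$, so that $0<\zeta_i<1$.

Keeping the masses fixed, set $z=\sigma\zeta$ and replace $a$ by $a+k\sigma^2$. Along this curve,
\[
V=V(\q)+\big(V_4-Fk+\tfrac12Kk^2\big)\sigma^4+O(\sigma^6).
\]
Here $V_4$ is the coefficient for $k=0$, and, with $m$ and $\zeta$ held fixed in the derivatives,
\begin{align*}
K&=-\frac{\partial^2U}{\partial a^2}=\frac1{\sin a\cos^3a},\\
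F&=\frac12\frac{\partial\Theta(\zeta)}{\partial a}
=\frac{\partial}{\partial a}\Big[m\,\frac{2\zeta_1\zeta_3+(\zeta_1^2+\zeta_3^2)\cos a}{\sin^3a}+\zeta_1^2\,\frac{1-\cos2a}{\sin^32a}\Big].
\end{align*}
As $a\to0$, we have $K\sim a^{-1}$ and $F\sim-\frac34a^{-4}$. Also $V_4=O(a^{-5})$, since $\mu^2=O(a^{-3})$ and the first two derivatives of $\cot d$ with respect to $\cos d$ are $O(\sin^{-5}d)$. For $k=F/K$ the coefficient of $\sigma^4$ is
\[
V_4-\frac{F^2}{2K}\sim-\frac9{32}\,a^{-7}.
\]
So for small $a$ the function $V$ has no local minimum at $\q$, and $\q^\alpha$ is unstable at $\alpha^2=\Lambda$.
\end{proof}

\begin{remark}
By Theorems \ref{thm:config} and \ref{thm:main}, the map from alternating configurations modulo rotations to normalized masses is a local diffeomorphism. For $n=3$ it is injective and its image is known \cite{DSCZ18}. We do not determine the image, or prove injectivity, for $n\ge5$.
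\end{remark}

\end{document}
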